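\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PI}{\mathcal P_I}
\newcommand{\ts}{\bigotimes\nolimits^{k,s}}
\newcommand{\te}{\widehat{\bigotimes}{}^{k,s}_{\varepsilon}}

\begin{document}

\title[Extreme integral polynomials and $M$-ideals]
{Extreme integral polynomials and $M$-ideals: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimant, Galicer and Garc\'{\i}a proved that, for a real Banach space $X$ and
$k\ge 2$, the extreme points of the unit ball of the integral $k$-homogeneous
polynomials on $X$ are the polynomials $\pm\phi^k$ with $\|\phi\|=1$. We give a
short, self-contained proof. The extremality of $\phi^k$ is read off from two
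explicit tensors and the inequality $2tb\le t^2+b^2$, with no use of biduals,
measures or norm attaining functionals.

Testing against explicit tensors also gives direct proofs of their two theorems
on $M$-ideals, under fewer hypotheses. If $X$ is a nontrivial $M$-ideal in $Y$,
then $\te X$ fails to be an $M$-ideal in $\te Y$ for complex as well as for real
scalars, and integral polynomials on $X$ have unique norm preserving extensions
to $Y$ whether or not $X$ is Asplund.
\end{abstract}

\maketitle

\section*{Introduction}

Much of the isometric theory of a dual space can be recovered from the extreme
points of its unit ball. For the space $\PI(^kX)$ of integral $k$-homogeneous
polynomials on a real Banach space $X$, with $k\ge2$, these points were
determined in several steps.

Ryan and Turett \cite{RT} dealt with finite dimensional spaces. Boyd and Ryan
\cite{BR} showed that every extreme point has the form $\pm\phi^k$ with
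$\|\phi\|=1$ (see also \cite{CD}), and that such a polynomial is extreme when
$\phi$ attains its norm. Boyd and Lassalle \cite{BL} dropped norm attainment,
assuming instead that $X^*$ has the approximation property and that $\te X$
contains no copy of $\ell_1$. The general statement is due to Dimant, Galicer
and Garc\'{\i}a \cite[Th.~2.1]{DGG}. They pass to $X^{**}$, where $\phi$ does
attain its norm, apply the theorem of Boyd and Ryan there, and return to $X$
using the fact that the Aron--Berner extension preserves the integral norm
(see \cite{CG}). Related descriptions for complex spaces and for nonhomogeneous
polynomials appear in \cite{Di} and \cite{BB}. By contrast, the ball of a
symmetric projective tensor product may have extreme points which are not
powers up to sign \cite{DMR}.

Our purpose is to prove the theorem of Dimant, Galicer and Garc\'{\i}a directly
(Theorem \ref{extreme}), without any of the results just listed. If
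$\phi^k\pm R$ both lie in the unit ball, we evaluate them at the tensors
\[
x^k-x^{k-2}y^2\pm 2t\,yz^{k-1},\qquad y\in\ker\phi .
\]
The first order term $\pm2t\,yz^{k-1}$ costs only $t^2$ in norm, and this forces
$R$ to be constant along $\ker\phi$. Subtracting a square to make a power peak
should not be regarded as a new device: we recall it from the study of exposed
points in the line of \cite{RT,BR}. What makes the argument short is that our
estimate is uniform in $x\in B_X$ and involves one direction $y$ at a time. Thus
no functional exposing $\phi^k$ is needed, and it is irrelevant whether $\phi$
attains its norm.

Two theorems on $M$-ideals accompany this description in \cite{DGG}. The first
says that, for real spaces, the symmetric injective tensor product of a
nontrivial $M$-ideal is never an $M$-ideal \cite[Th.~2.5]{DGG}; the complex case
is left open in \cite[Question~2.7]{DGG}. We recover the real case in Corollary
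\ref{real} and settle the complex one in Theorem \ref{never}.

The second says that an integral polynomial on an Asplund $M$-ideal has a unique
norm preserving extension, and identifies it \cite[Th.~2.10]{DGG}. Its proof
adapts an argument of Aron, Boyd and Choi \cite{ABCh} for nuclear polynomials,
and depends on the isometric coincidence of integral and nuclear polynomials on
Asplund spaces \cite{BR,CD}. In Theorem \ref{unique} we avoid nuclear
polynomials, and the Asplund hypothesis disappears with them.

Section 1 fixes the notation. Section 2 contains the proof of the main theorem,
and Section 3, which is independent of it, treats $M$-ideals. The results of
\cite{DGG} on biduals and general tensor norms are a separate matter and are not
considered here. Theorem numbers in \cite{DGG} refer to the arXiv version.
General references are \cite{F} for symmetric tensors and \cite{HWW} for
$M$-ideals.

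\section{Preliminaries}

All Banach spaces are nonzero, and $k\ge2$ is a fixed integer. We write $B_X$
and $S_X$ for the closed unit ball and the unit sphere of $X$, and
$\kappa_X\colon X\to X^{**}$ for the canonical inclusion. The symmetric
$k$-linear form of a $k$-homogeneous polynomial $P$ is denoted by $\check P$.

The symmetric tensor product $\ts X$ is spanned by the tensors
$x^k=x\otimes\dots\otimes x$. By the polarization formula it contains the
symmetrization of $x_1\otimes\dots\otimes x_k$, which we write as a product
$x_1\cdots x_k$. A polynomial $P$ acts linearly on $\ts X$, and a tensor $u$
defines a function $u(\psi)=\langle\psi^k,u\rangle$ on $X^*$, according to the
rules
\[
\langle P,x_1\cdots x_k\rangle=\check P(x_1,\dots,x_k),\qquad
(x_1\cdots x_k)(\psi)=\psi(x_1)\cdots\psi(x_k).
\]
The \emph{symmetric injective norm} is
\[
\varepsilon(u)=\sup\{|u(\psi)|:\psi\in B_{X^*}\},
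\]
and $\te X$ is the corresponding completion. The space $\PI(^kX)$ of
\emph{integral polynomials} is the dual of $(\ts X,\varepsilon)$, with the dual
norm $\|\cdot\|_I$. (This agrees with the definition by measures on $B_{X^*}$,
see \cite{F}.) In particular,
\[
|\langle P,u\rangle|\le\|P\|_I\,\varepsilon(u)
\qquad\text{and}\qquad \|\psi^k\|_I=\|\psi\|^k .
\]

Let $X$ be a subspace of $Y$. Since restriction maps $B_{Y^*}$ onto $B_{X^*}$,
the space $\te X$ is isometrically a subspace of $\te Y$. By the Hahn--Banach
theorem, every $P\in\PI(^kX)$ therefore has at least one extension in
$\PI(^kY)$ with the same norm.

We also use \emph{Milman's theorem} \cite[Th.~3.25]{Ru}: if a compact subset $D$
of a locally convex space has compact closed convex hull, then every extreme
point of this hull belongs to $D$.

A closed subspace $X$ of $Y$ is an \emph{$M$-ideal} if
$Y^*=X^\sharp\oplus_1X^\perp$ for some closed subspace $X^\sharp$. It is
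\emph{nontrivial} if $\{0\}\ne X\ne Y$. We write $\psi=\psi^\sharp+\psi^\perp$
for the decomposition of $\psi\in Y^*$. As $\|\psi|_X\|$ is the distance from
$\psi$ to $X^\perp$, we have $\|\psi|_X\|=\|\psi^\sharp\|$, and $\psi^\sharp$ is
the only norm preserving extension of $\psi|_X$. Let $s\colon X^*\to Y^*$ be the
linear isometry given by $s(\psi|_X)=\psi^\sharp$.

The \emph{Aron--Berner extension} \cite{AB} of a continuous $k$-homogeneous
polynomial $P$ on $X$ is defined by
\[
\overline P(z)=\lim_{i_1}\cdots\lim_{i_k}\check P(x_{i_1},\dots,x_{i_k}),
\]
where $(x_i)$ is a net in $X$ converging weak$^*$ to $z\in X^{**}$. If $X$ is an
$M$-ideal in $Y$, the \emph{canonical extension} of $P$ to $Y$ is
$\overline s(P)=\overline P\circ s^*\circ\kappa_Y$. These definitions are needed
only to state Theorem \ref{unique}.

\section{Extreme integral polynomials on real spaces}

We come at once to the main result, which is \cite[Th.~2.1]{DGG}.

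\begin{theorem}\label{extreme}
Let $X$ be a real Banach space and $k\ge2$. A polynomial is an extreme point of
the unit ball of $\PI(^kX)$ if and only if it equals $\pm\phi^k$ for some
$\phi\in S_{X^*}$.
\end{theorem}

\begin{proof}
Let $\phi\in S_{X^*}$ and suppose that $\|\phi^k\pm R\|_I\le1$. We must show that
$R=0$. For $x,z\in B_X$, $y\in\ker\phi$ with $\|y\|\le\frac12$, and
$t\in\mathbb R$, put
\[
u=x^{k-2}(x^2-y^2),\qquad v=2t\,yz^{k-1}.
\]
If $\psi\in B_{X^*}$ and $b=\psi(y)$, then $\psi(x)^2-b^2$ lies between $-b^2$
and $1-b^2$. Since $b^2\le1-b^2$, this gives
\begin{equation}\label{key}
|u(\psi)|+|v(\psi)|\le 1-b^2+2|tb|\le 1+t^2 .
\end{equation}
So $\varepsilon(u\pm v)\le1+t^2$. As $u(\phi)=\phi(x)^k$, we obtain
\[
\phi(x)^k+2t\,\check R(y,z,\dots,z)
=\tfrac12\langle\phi^k+R,u+v\rangle+\tfrac12\langle\phi^k-R,u-v\rangle
\le1+t^2 .
\]
Let $\phi(x)\to1$ and take $t=\check R(y,z,\dots,z)$. The result is
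$2t^2\le t^2$, so $\check R(y,z,\dots,z)=0$.

By homogeneity this holds for all $y\in\ker\phi$ and $z\in X$. Now
$k\check R(y,z,\dots,z)$ is the derivative of $R$ at $z$ in the direction $y$,
so $R$ is constant on each coset of $\ker\phi$. Being $k$-homogeneous, it equals
$c\phi^k$ for some $c\in\mathbb R$. Finally, $|1\pm c|=\|\phi^k\pm R\|_I\le1$
gives $c=0$. Thus $\phi^k$ is extreme, and so is $-\phi^k$.

The converse is the standard argument. The set
$D=\{\pm\psi^k:\psi\in B_{X^*}\}$ is weak$^*$ compact, because every tensor is a
weak$^*$ continuous function on $B_{X^*}$. Since
$\varepsilon(u)=\sup_{P\in D}\langle P,u\rangle$, the separation theorem shows
that the weak$^*$ closed convex hull of $D$ is the unit ball of $\PI(^kX)$. By
Milman's theorem every extreme point is of the form $\pm\psi^k$, and
$\|\psi\|=1$ because extreme points have norm one.
\end{proof}

\begin{remark}
Estimate \eqref{key} needs the squares $\psi(x)^2$ and $b^2$ to be nonnegative.
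The restriction to real scalars is unavoidable: on a complex space, $\phi^k$ can
be extreme only if $\phi$ is a complex extreme point of $B_{X^*}$
\cite[Prop.~4.1]{Di}.
\end{remark}

Theorems 2.4 and 2.5 of \cite{DGG}, which concern $Y=X^{**}$ and $M$-ideals $X$
respectively, are both contained in the next corollary. The deduction is
essentially the one given there.

\begin{corollary}\label{real}
If $X$ is a nonzero proper closed subspace of a real Banach space $Y$, then
$\te X$ is not an $M$-ideal in $\te Y$.
\end{corollary}

\begin{proof}
The continuous function $\phi\mapsto\|\phi|_X\|$ takes the values $0$ and $1$ on
the connected set $S_{Y^*}$, so $\|\phi|_X\|=\frac12$ for some $\phi\in S_{Y^*}$.
If $\te X$ were an $M$-ideal, the two components of $\phi^k$ would have norms
$2^{-k}$ and $1-2^{-k}$. Then $\phi^k$ would be a proper convex combination of
two different unit vectors, contrary to Theorem \ref{extreme}.
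\end{proof}

\section{Symmetric tensors and integral polynomials over $M$-ideals}

From now on the scalars may be real or complex. The test tensors of this section
are built from the classical intersection property of $M$-ideals (see \cite{AE}
and \cite[Th.~I.2.2]{HWW}). We include a proof of the form that we need.

\begin{lemma}\label{balls}
Let $X$ be an $M$-ideal in $Y$, let $E\subset X$ be a finite dimensional
subspace, and let $y\in B_Y$ and $\delta>0$. There is $x\in X$ such that
\begin{equation}\label{M}
\|\psi|_E\|+|\psi(y-x)|\le(1+\delta)\|\psi\|\qquad\text{for all }\psi\in Y^*.
\end{equation}
\end{lemma}

\begin{proof}
Take a $\delta/2$-net $e_1,\dots,e_n$ in $B_E$. Give $Y^n$ the maximum norm, and
let $\Delta=\{(x,\dots,x):x\in X\}$. If $(\psi_i)\in\Delta^\perp$, then
$\sum\psi_i$ belongs to $X^\perp$ and hence equals $\sum\psi_i^\perp$. Therefore
\[
\Big|\sum_i\psi_i(e_i+y)\Big|
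=\Big|\sum_i\psi_i^\sharp(e_i)+\sum_i\psi_i^\perp(y)\Big|\le\sum_i\|\psi_i\|.
\]
By the Hahn--Banach theorem, the distance from $(e_i+y)_i$ to $\Delta$ is at
most $1$. So some $x\in X$ satisfies $\|e_i+y-x\|\le1+\delta/2$ for all $i$, and
then $\|e+y-x\|\le1+\delta$ for all $e\in B_E$. Apply $\psi$ and take the
supremum over $e$.
\end{proof}

A single tensor now answers \cite[Question~2.7]{DGG} in the negative.

\begin{theorem}\label{never}
Let $X$ be a nontrivial $M$-ideal in a real or complex Banach space $Y$. Then
$\te X$ is not an $M$-ideal in $\te Y$.
\end{theorem}

\begin{proof}
Put $a=1-\frac1k$ and $b=\frac1k$. Choose $\phi_1\in X^\sharp$ of norm $a$ and
$\phi_2\in X^\perp$ of norm $b$, so that $\phi=\phi_1+\phi_2$ has norm one. The
polynomial $\phi_1^k$ is a norm preserving extension of $(\phi|_X)^k$. If
$\te X$ were an $M$-ideal, $\phi_1^k$ would thus be the $\sharp$-component of
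$\phi^k$, and we would have $\|\phi^k-\phi_1^k\|_I=1-a^k<1$.

Given $e\in S_X$, $y\in B_Y$ and $\delta>0$, take $x$ from Lemma \ref{balls} with
$E=\operatorname{span}\{e\}$, and let $w=e^{k-1}(y-x)$. The maximum of
$r^{k-1}(1-r)$ on $[0,1]$ is $a^{k-1}b$, so \eqref{M} gives
$\varepsilon(w)\le(1+\delta)^ka^{k-1}b$. Since $\phi_2$ vanishes at $e$ and $x$,
\[
|\phi_1(e)|^{k-1}|\phi_2(y)|=|\langle\phi^k-\phi_1^k,w\rangle|
\le(1+\delta)^ka^{k-1}b\,\|\phi^k-\phi_1^k\|_I .
\]
The supremum of the left side over $e$ and $y$ is $a^{k-1}b$. Letting
$\delta\to0$ we get $\|\phi^k-\phi_1^k\|_I\ge1$, a contradiction.
\end{proof}

We turn to extensions. The next statement is \cite[Th.~2.10]{DGG} without the
assumption that $X$ is Asplund. It applies, for instance, to every closed ideal
of $C[0,1]$.

\begin{theorem}\label{unique}
Let $X$ be an $M$-ideal in a real or complex Banach space $Y$. Every
$P\in\PI(^kX)$ has exactly one extension in $\PI(^kY)$ with the same integral
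norm, namely $\overline s(P)$.
\end{theorem}

\begin{proof}
We may assume that $\|P\|_I=1$. Norm preserving extensions exist by Section 1;
let $Q$ be any of them. We claim that, for all $y_2,\dots,y_k\in B_Y$, the
functional $\ell=\check Q(\,\cdot\,,y_2,\dots,y_k)$ belongs to $X^\sharp$. Note
that $\|\ell\|\le1$.

Fix $y\in B_Y$ and $\delta>0$. Choose $u\in\ts X$ with $\varepsilon(u)\le1$ and
$|\langle P,u\rangle|\ge1-\delta$, and then a finite dimensional $E\subset X$
with $u\in\ts E$ and $\|\ell^\sharp|_E\|\ge\|\ell^\sharp\|-\delta$. Take $x$
from Lemma \ref{balls} and put $v=(y-x)y_2\cdots y_k$. The injective norm of $u$
is the same in $\ts E$ as in $\ts X$, so for $\psi\in B_{Y^*}$,
\[
|u(\psi)|+|v(\psi)|\le\|\psi|_E\|^k+|\psi(y-x)|\le1+\delta .
\]
Evaluating $Q$ at $u+\lambda v$, for a suitable $\lambda$ of modulus one, gives
$|\langle P,u\rangle|+|\ell(y-x)|\le1+\delta$. Hence $|\ell(y-x)|\le2\delta$.
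Moreover, \eqref{M} with $\psi=\ell^\sharp$ gives
$|\ell^\sharp(y-x)|\le2\delta$. Thus
$|\ell^\perp(y)|=|\ell^\perp(y-x)|\le4\delta$. Since $y$ and $\delta$ are
arbitrary, $\ell^\perp=0$, as claimed.

Now let $y\in Y$, and let $(x_i)$ be a net in $X$ converging weak$^*$ to
$s^*\kappa_Y(y)$. This means that $\ell(x_i)\to\ell(y)$ for every
$\ell\in X^\sharp$. By the claim and the symmetry of $\check Q$, we may pass to
the limit in one variable after another:
\[
\overline s(P)(y)=\lim_{i_1}\cdots\lim_{i_k}\check Q(x_{i_1},\dots,x_{i_k})
=\check Q(y,\dots,y)=Q(y).\qedhere
\]
\end{proof}

When $Y=X^{**}$, the uniqueness of linear extensions gives $s=\kappa_{X^*}$, so
that $s^*\circ\kappa_Y$ is the identity. We recover \cite[Cor.~2.11]{DGG}.

\begin{corollary}
If $X$ is an $M$-ideal in its bidual, then an integral polynomial $P$ on $X$ has
$\overline P$ as its only extension to $X^{**}$ of equal integral norm.
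\end{corollary}

\end{document}
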